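\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Uq}{U'_q({\rm so}_n)}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\sect}[1]{\bigskip\centerline{\sc #1}\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\prf}[1]{\medskip\noindent{\sl #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\bf CYCLIC REPRESENTATIONS OF $U'_q({\rm so}_n)$}
\centerline{\bf BY LAGRANGE INTERPOLATION}
\vskip 20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $q$ be a root of unity of odd order $k\ge3$. Iorgov and Klimyk gave a
family of $k^N$-dimensional irreducible representations of the nonstandard
deformation $\Uq$, where $N$ is the number of positive roots of
${\rm so}_n$. We give a short self-contained proof of their theorem,
including the verification of the defining relations. The product of two
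opposite matrix elements turns out to be a term of a Lagrange
interpolation formula. The sum of these terms gives the relations, and the
uniqueness of the interpolating polynomial gives irreducibility. We also
prove directly that all irreducible representations of $\Uq$ at such $q$
are finite dimensional.
\end{abstract}

\sect{1. Introduction}
The algebra $\Uq$ of Gavrilik and Klimyk [1] is a $q$-deformation of
$U({\rm so}_n)$ compatible with the chain
${\rm so}_n\supset{\rm so}_{n-1}\supset\cdots$. It is a coideal subalgebra
of $U_q({\rm sl}_n)$ [2] and a basic example in the theory of quantum
symmetric pairs [3]. Because of the chain of subalgebras, its
representations can be written in bases of Gel'fand--Tsetlin type.

The case of a root of unity was treated by Iorgov and Klimyk [4]. Following
the method of Arnaudon and Chakrabarti [5], they wrote down the cyclic
representations $T_\omega$, which depend on $\dim{\rm so}_n$ parameters.
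Their main theorem [4, Theorem 6] says that the $T_\omega$ are irreducible.
It is proved by a joint induction on irreducibility and nonequivalence.

For the fact that the $T_\omega$ are representations, [4] refers to the
calculation of Gavrilik and Iorgov [6], made for $q$ not a root of unity.
That calculation treats four families of relations, divides each according
to the resulting basis vector, and ends with a summation identity proved
in an appendix. Disch [7] extended the formulas to generic tableaux by a
rescaling and Zariski density, starting from [6]. Lu, Wang and Weekes [8]
verified related difference operator formulas for shifted affine
$\imath$quantum groups in a current presentation. Both papers exclude
roots of unity.

It is also shown in [4, Theorem 5] that every irreducible representation
is finite dimensional. The proof uses a Poincar\'e--Birkhoff--Witt theorem,
obtained by resolving 66 types of ambiguities, and the central elements of
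Havl\'{\i}\v cek, Klimyk and Po\v sta [9]. Song and Zhang [10] have since
proved finiteness over the center for general quantum symmetric pairs of
finite type, using the De Concini--Kac--Procesi theory. Their results also
show that $k^N$ is the largest dimension of an irreducible representation
of $\Uq$.

The purpose of this note is to prove both theorems from the defining
relations alone. Our main concern is the theorem on $T_\omega$ (Theorem 2
below). Its proof occupies Section 5 and does not depend on Section 3. We
index the terms of a generator by $r$ numbers $a$ attached to the $r$-th
row of a tableau. In the variable $t=[a+\frac12]^2$, the product of a
matrix element and the opposite one is then a Lagrange term of a monic
polynomial of degree $r$, for both parities of $r$ (Lemma 3). All the
cubic relations follow from one calculation. The same formula separates
the basis vectors, so neither Casimir operators nor a nonequivalence
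theorem are needed. The equivalences between the $T_\omega$ and the
degenerate series of [4] are not considered here.

Several ingredients come from earlier work. Cancelling terms in pairs and
reducing the rest to a summation identity is the plan of [6]. Exchange
relations like those of Lemma 2, with the diagonal term treated as one
more summand, appear in [8, Section 4]. Residue sums, which are equivalent
to interpolation, are a standard tool for Gel'fand--Tsetlin formulas; see
for example [11]. The recovery of a row from squares of matrix elements is
used in the nonequivalence argument of [4]. The central elements in
Section 3 are those of [9], and Chebyshev polynomials play the same role
for the Askey--Wilson algebra in [12].

\sect{2. The algebra $\Uq$}
Let $n\ge3$, and let $q$ be a primitive $k$-th root of unity with $k\ge3$
odd. We fix $\log q$ and put $q^u=e^{u\log q}$ and
$[u]=(q^u-q^{-u})/(q-q^{-1})$ for $u\in{\mathbb C}$. Then $[u+k]=[u]$ and
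$[2]\ne0,\pm2$. Write
\[
R(x,y)=x^2y-[2]\,xyx+yx^2+y .
\]
The unital algebra $\Uq$ has generators $I_r=I_{r+1,r}$, $1\le r<n$, and
relations
\begin{equation}\label{rel}
R(I_r,I_s)=0\quad(|r-s|=1),\qquad I_rI_s=I_sI_r\quad(|r-s|>1).
\end{equation}
We shall use two identities for $q$-numbers:
\begin{gather}
[u+v][u-v]=[u]^2-[v]^2,\label{sq}\\
[u][v]-[2][u][v-1]+[u-1][v-1]=[u-v+1].\label{three}
\end{gather}
The first is immediate. The left side of the second equals
$[u-1][v-1]-[u][v-2]$, which is $[u-v+1]$ by (\ref{sq}).

\stat{Remark}
The embedding theorem [4, Theorem 3] is not used below. It follows, for
any $q^2\ne1$, from the now standard filtration argument (see [3]). The
homomorphism $\varphi$ of [2] has the form $I_r\mapsto F_r+cK_r^{-1}E_r$.
Write $a\ne0$ as a polynomial in the $I_r$ of least possible degree $d$,
with leading part $p$. Grade $U_q({\rm sl}_n)$ by $\deg F_r=1$,
$\deg E_r=-1$, $\deg K_r=0$. The component of $\varphi(a)$ of degree $d$
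is $p(F)$. The subalgebra generated by the $F_r$ is presented by the Serre
relations, which are the leading parts of (\ref{rel}). So $p(F)=0$ would
allow us to lower $d$, and hence $\varphi(a)\ne0$.

\sect{3. Finiteness over the center}
Put $[x,y]_q=q^{1/2}xy-q^{-1/2}yx$. Expanding the brackets gives
\begin{gather}
R(x,y)=y-[[x,y]_q,x]_q=y-[x,[y,x]_q]_q,\label{Rq}\\
[[x,y]_q,z]_q=[x,[y,z]_q]_q\quad\text{if } xz=zx.\label{ass}
\end{gather}
Call $x$ and $y$ {\it linked} if $R(x,y)=R(y,x)=0$. By (\ref{Rq}) this
means that, for some $z$,
\begin{equation}\label{tri}
[x,y]_q=z,\qquad [y,z]_q=x,\qquad [z,x]_q=y .
\end{equation}
By cyclic symmetry, $x,y,z$ are then pairwise linked.

\stat{Lemma 1}
{\it Let $x$ and $z$ commute, and let both be linked to $y$. Then
$u=[x,[y,z]_q]_q$ commutes with $y$, the element $x$ is linked to
$[y,z]_q$, and $z$ is linked to $[x,y]_q$.}

\prf{Proof}
We have
\[
yu-uy=q(yxyz-xyzy)+q^{-1}(yzyx-zyxy)-(y^2xz-xzy^2).
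\]
Since $R(y,x)=R(y,z)=0$, each of the first two brackets equals the third
divided by $[2]$. Hence $yu=uy$. Next, $R(x,[y,z]_q)=[R(x,y),z]_q=0$, and
likewise $R(z,[x,y]_q)=0$. By (\ref{Rq}) and (\ref{ass}) the latter means
$[z,u]_q=[x,y]_q$. Therefore
\[
[[y,z]_q,u]_q=[y,[z,u]_q]_q=[y,[x,y]_q]_q=x,
\]
that is, $R([y,z]_q,x)=0$. The last assertion follows by passing to the
opposite algebra and interchanging $x$ and $z$. \qed

As in [4], define $I_{ji}=[I_i,I_{j,i+1}]_q$ for $j>i+1$. This is a
polynomial in $I_i,\dots,I_{j-1}$. We claim that
\begin{equation}\label{root}
(x,y,z)=(I_{ji},I_{lj},I_{li})\ \text{ satisfies (\ref{tri}) for } i<j<l.
\end{equation}
For $l-i=2$ this is (\ref{rel}). For larger $l-i$ use induction: apply
Lemma 1 and (\ref{ass}) to $I_i,I_{j,i+1},I_{lj}$ if $j>i+1$, and to
$I_i,I_j,I_{l,j+1}$ if $j=i+1$.

Thus $I_r$ is linked to $I_{ji}$ when $\{r,r+1\}$ and $\{i,j\}$ have
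exactly one common element. In all other cases $I_r$ commutes with
$I_{ji}$. This is clear unless $i<r<r+1<j$, and then it is Lemma 1 for
$I_{ri},I_r,I_{j,r+1}$.

\stat{Theorem 1}
{\it The algebra $\Uq$ is a finitely generated module over its center $Z$,
and all its irreducible representations are finite dimensional.}

\prf{Proof}
As $k$ is odd, there is a polynomial $f$ of degree $k$ with
$f({\rm i}[u])=q^{ku}-q^{-ku}$. The polynomial $f(X)-f(Y)$ vanishes at
the points $({\rm i}[u],{\rm i}[u-1])$. By (\ref{three}) these are
infinitely many points of the irreducible conic $X^2-[2]XY+Y^2+1=0$. So
$X^2-[2]XY+Y^2+1$ divides $f(X)-f(Y)$. Substituting left and right
multiplication by $x$ for $X$ and $Y$, we see that $R(x,y)=0$ implies
$f(x)y=yf(x)$. Hence all $f(I_{ji})$ lie in $Z$.

Let $A_m$ be generated by $Z$ and $I_1,\dots,I_{m-1}$, and let $W$ be the
span of $I_{m1},\dots,I_{m,m-1}$. The relations just found give
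$I_rW\subset WI_r+W$ for $r\le m-2$. So $A_{m-1}W\subset WA_{m-1}$ and
$A_m=\sum_dW^dA_{m-1}$. Consider a product of $d$ elements $I_{mi}$ modulo
$\sum_{e<d}W^eA_{m-1}$. Its factors can be reordered up to a scalar,
because $[I_{mj},I_{mi}]_q=I_{ji}\in A_{m-1}$ for $i<j<m$. It vanishes if
it contains $I_{mi}^k$, because $f(I_{mi})\in Z$. Therefore
\[
A_m=\sum_{0\le s_i<k}I_{m1}^{s_1}\cdots I_{m,m-1}^{s_{m-1}}A_{m-1}.
\]
Since $A_1=Z$ and $A_n=\Uq$, the first assertion follows. By Schur's lemma
for complex algebras of countable dimension, $Z$ acts by scalars in any
irreducible representation. This gives the second. \qed

\sect{4. The cyclic representations}
Call $u\in{\mathbb C}$ {\it generic} if $q^{2ku}\ne1$. Then all numbers in
$\pm u+\frac12{\mathbb Z}$ are generic and have nonzero $q$-numbers. If
$2u$ is generic, so is $u$. For $\log q=2\pi{\rm i}/k$, generic means
$u\notin\frac12{\mathbb Z}$.

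Let $\omega$ consist of complex numbers $m_{j,n}$, and of complex numbers
$h_{j,r}$ and $c_{j,r}\ne0$ for $2\le r<n$. The first index runs from 1 to
the integral part of half the second. Put $h_{j,n}=m_{j,n}$. We assume
that, for $2\le r<n$,
\begin{equation}\label{gen}
2h_{j,r},\qquad h_{j,r}\pm h_{i,r}\ \ (i\ne j),\qquad
h_{j,r}\pm h_{i,r+1}\qquad\text{are generic.}
\end{equation}
These are the conditions of [4], where the first one is the case of equal
indices in $h_{j,r}+h_{i,r}$; without it a denominator below would vanish.
The further condition on the $m_{j,n}$ made in [4] is not needed.

A {\it tableau} $\xi$ has the fixed top row $(m_{j,n})$ and rows
$(m_{j,r})$, $2\le r<n$, with $m_{j,r}\in h_{j,r}+{\mathbb Z}$ taken
modulo $k$. Rows 0 and 1 are empty. The tableaux label a basis
$|\xi\rangle$ of a space $V$ of dimension $k^N$, where
$N=\sum_{r<n}\lfloor r/2\rfloor$ is the number of positive roots of
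${\rm so}_n$. By the {\it entries} of row $r$ we mean the shifted numbers
\[
\lambda_{j,r}=m_{j,r}+r/2-j .
\]

For $1\le r<n$, the {\it steps} of row $r$ are the numbers
$a=\pm\lambda_{j,r}$ together with, for odd $r$, the {\it idle} step
$a=-\frac12$. So row $r$ has exactly $r$ steps. For $a=\pm\lambda_{j,r}$
let $\xi^a$ be obtained by changing $\lambda_{j,r}$ to
$\lambda_{j,r}\pm1$, that is, $a$ to $a+1$. For the idle step let
$\xi^a=\xi$. In every case the step $\bar a=-a-1$ of $\xi^a$ leads back to
$\xi$.

The formulas contain square roots, whose branches are not specified in
[4]. For generic $u$ choose $\sigma(u)$ so that
\begin{equation}\label{br}
\sigma(u)^2=[u],\qquad \sigma(u+k)=\sigma(u),\qquad
\frac{\sigma(-u-1)}{\sigma(u+1)}=\frac{\sigma(-u)}{\sigma(u)} .
\end{equation}
This is possible because the cosets $u+{\mathbb Z}$ and $-u+{\mathbb Z}$
are different: choose $\sigma$ periodically on one, and define it on the
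other by $\sigma(-u)={\rm i}\sigma(u)$.

In the next formulas $x$ runs over the entries of row $r$, $y$ over those
of the two rows $r\pm1$, and $z$ over those of row $r$ other than
$\lambda_{j,r}$. For $a=\pm\lambda_{j,r}$ put
\begin{gather}
S(\xi,a)=\frac{\prod_y\sigma(y+a+\hf)\,\sigma(y-a-\hf)}
{\prod_z\sigma(z+a)\,\sigma(z-a)\,\sigma(z+a+1)\,\sigma(z-a-1)},
\label{S}\\
w(\xi,a)=\pm c_{j,r}^{\pm1}\,\frac{S(\xi,a)}{d_r(a)},\qquad
d_r(a)=\begin{cases}q^a+q^{-a},& r\text{ even},\\
[2a][a+\hf],& r\text{ odd}.\end{cases}\label{w}
\end{gather}
By (\ref{gen}) these numbers are finite and nonzero. Note that
$S(\xi^a,\bar a)=S(\xi,a)$. For the idle step put
\begin{equation}\label{idle}
w(\xi,-\hf)={\rm i}\,\frac{\prod_y[y]}{\prod_x[x+\hf][x-\hf]} .
\end{equation}
Finally, define
\begin{equation}\label{T}
T_\omega(I_r)|\xi\rangle=\sum_{a}w(\xi,a)\,|\xi^a\rangle ,
\end{equation}
where the sum is over the steps of row $r$.

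These are exactly the formulas (23) and (24) of [4]. The coordinates used
there are $l_{j,r}=\lambda_{j,r}$ for even $r$ and
$l_{j,r}=\lambda_{j,r}+\frac12$ for odd $r$. The number
$S(\xi,\lambda_{j,r})$ is the coefficient $A^j_r(\xi)$ or $B^j_r(\xi)$
respectively, and (\ref{idle}) is ${\rm i}\,C_r(\xi)$.

\stat{Theorem 2}
{\it For every $\omega$ satisfying (\ref{gen}), the operators (\ref{T})
define an irreducible representation of $\Uq$ on $V$.}

\sect{5. The relations and irreducibility}
Fix $\xi$. For successive steps $a,b,\dots$ starting at $\xi$, write
$w(a,b,\dots)=w(\xi,a)\,w(\xi^a,b)\cdots$. We first compute the effect of
interchanging two steps, and then the weight of a step followed by its
reverse.

\stat{Lemma 2}
{\it Let $a$ and $b$ be steps of $\xi$. Then
\begin{align}
[a-b-\hf]\,w(a,b)&=[a-b+\hf]\,w(b,a)
&&\text{if their rows are adjacent},\label{adj}\\
[a-b+1]\,w(a,b)&=[a-b-1]\,w(b,a)
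&&\text{if their rows are equal and } b\ne\pm a.\label{same}
\end{align}}

\prf{Proof}
Both formulas are unchanged when $a$ and $b$ are interchanged. Suppose one
of the steps is idle, say $b$. Up to a constant, (\ref{idle}) depends on
$a$ through $[a]$ in the first case and through $1/([a+\hf][a-\hf])$ in
the second. The formulas follow at once.

Let neither step be idle. Put $\tau(u)=\sigma(u+\hf)/\sigma(u-\hf)$. By
(\ref{br}),
\[
\tau(-u)=\tau(u)^{-1},\qquad \tau(u)^2=[u+\hf]/[u-\hf].
\]
Again by (\ref{br}), replacing an entry $y$ or $z$ in (\ref{S}) by its
negative multiplies $S$ by a factor which is not affected by any step. So
we may take this entry to be $b$, and we read off
\[
\frac{w(\xi^b,a)}{w(\xi,a)}=
\begin{cases}
\tau(a+b+1)\,\tau(b-a)&\text{(adjacent rows)},\\[2pt]
\bigl(\tau(a+b+\hf)\,\tau(a+b+\tfrac32)\,
\tau(b-a+\hf)\,\tau(b-a-\hf)\bigr)^{-1}&\text{(equal rows)}.
\end{cases}
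\]
Divide the same expression with $a$ and $b$ interchanged by this one. The
factors containing $a+b$ cancel. Thus $w(a,b)/w(b,a)$ equals
$\tau(a-b)^2$ in the first case, and
$\tau(b-a+\hf)^2\tau(b-a-\hf)^2=[b-a+1]/[b-a-1]$ in the second. \qed

Put $t_a=[a+\hf]^2$ and $P_r(t)=\prod_j(t-[\lambda_{j,r}]^2)$, and let
\[
\Phi_r(t)=\begin{cases}P_{r-1}(t)P_{r+1}(t),& r\text{ odd},\\
(t-[\hf]^2)\,P_{r-1}(t)P_{r+1}(t),& r\text{ even}.\end{cases}
\]
This polynomial is monic of degree $r$. It vanishes at $[b]^2$ for every
step $b$ of an adjacent row, including the idle one.

\stat{Lemma 3}
{\it The numbers $t_a$ belonging to the $r$ steps of row $r$ are distinct,
and
\begin{equation}\label{ret}
[2a+2]\,w(a,\bar a)=\frac{\Phi_r(t_a)}{\prod_{a'\ne a}(t_a-t_{a'})},
\end{equation}
where $a'$ runs over the other steps of that row.}

\prf{Proof}
By (\ref{sq}), $t_a-t_{a'}=[a-a'][a+a'+1]$, which is nonzero by
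(\ref{gen}). The number of entries $y$ in the two adjacent rows is odd.
For the idle step we have $t_a=0$ and $[2a+2]=1$, and (\ref{ret}) is the
square of (\ref{idle}).

For any other step, $w(a,\bar a)=-S(\xi,a)^2/(d_r(a)d_r(\bar a))$. From
(\ref{sq}) and (\ref{S}) we get
\[
-S(\xi,a)^2=\frac{P_{r-1}(t_a)P_{r+1}(t_a)}{\prod_z(t_a-t_z)(t_a-t_{-z})}.
\]
Since $t_a-t_{-a}=[2a]$, the remaining factors of (\ref{ret}) come from
\[
\frac{d_r(a)d_r(\bar a)}{[2a+2]}=
\begin{cases}
[2a]/([a][a+1])=(t_a-t_{-a})/(t_a-[\hf]^2),& r\text{ even},\\[2pt]
[2a][a+\hf]^2=(t_a-t_{-a})(t_a-t_{-1/2}),& r\text{ odd}.
\end{cases}
\]
This proves the lemma. \qed

\prf{Proof of Theorem 2}
Write $T_r=T_\omega(I_r)$. This operator changes only row $r$, and its
coefficients depend only on the rows $r-1,r,r+1$. Hence $T_r$ and $T_s$
commute for $|r-s|>1$.

Let $|r-s|=1$ and apply $T_sT_r^2-[2]T_rT_sT_r+T_r^2T_s$ to $|\xi\rangle$.
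We obtain a sum over a step $b$ of row $s$ and two successive steps $a,a'$
of row $r$, with coefficients $w(a,a',b)-[2]\,w(a,b,a')+w(b,a,a')$. Move
$b$ to the last place by (\ref{adj}), and use (\ref{three}) with
$u=a-b+\hf$ and $v=a'-b+\hf$. These numbers are generic, and the
coefficient becomes
\begin{equation}\label{coef}
w(a,a',b)\,\frac{[a-a'+1]}{[a-b+\hf]\,[a'-b+\hf]} .
\end{equation}
There are three possibilities for $a'$.
\begin{itemize}
\item[(a)] The step $a'$ moves the same entry again in the same direction.
Then $a'=a+1$ and (\ref{coef}) vanishes.
\item[(b)] The step $a'$ is a step of $\xi$ different from $\pm a$. Then
$(a,a')$ and $(a',a)$ lead to the same tableau, and their terms cancel by
(\ref{same}).
\item[(c)] We have $a'=\bar a$. The resulting vector is $|\xi^b\rangle$,
and the denominator in (\ref{coef}) is $-(t_a-[b]^2)$.
\end{itemize}
By Lemma 3, the terms (c) with a given $b$ add up to
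\[
-\,w(\xi,b)\sum_a\frac{\Psi(t_a)}{\prod_{a'\ne a}(t_a-t_{a'})},
\qquad \Psi(t)=\frac{\Phi_r(t)}{t-[b]^2}.
\]
Here $\Psi$ is a monic polynomial of degree $r-1$, and there are $r$
points $t_a$. By Lagrange's formula the sum is the leading coefficient of
$\Psi$, which is 1. Summing over $b$ gives $-T_s|\xi\rangle$. So
$R(T_r,T_s)=0$, and $T_\omega$ is a representation.

We turn to irreducibility. Let ${\cal A}=T_\omega(\Uq)$. For a choice
$\eta$ of the rows $1,\dots,r$, let $E_\eta$ be the coordinate projection
onto the span of the tableaux containing $\eta$. We show by induction on
$r\le n-1$ that $E_\eta\in{\cal A}$. For $r=1$ we have $E_\eta=1$.

Assume the claim for some $r\le n-2$. Different steps $a$ of row $r$ give
different $\eta^a$, since $k\ge3$. Hence the operator
\[
D_a=E_\eta T_rE_{\eta^a}T_rE_\eta\in{\cal A}
\]
is diagonal, with eigenvalue $w(a,\bar a)$ on each $\xi$ containing
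$\eta$. For fixed $\eta$, these $r$ eigenvalues depend only on row $r+1$.
They also determine that row. Indeed, by (\ref{ret}) they give the values
of the monic polynomial $\Phi_r$ of degree $r$ at $r$ distinct points, and
so they give $P_{r+1}$. If $\lambda$ and $\lambda'$ are two choices of row
$r+1$, then $[\lambda_j]^2=[\lambda'_i]^2$ means
$[\lambda_j+\lambda'_i][\lambda_j-\lambda'_i]=0$. By (\ref{gen}) this
forces $i=j$ and, as $k$ is odd, $\lambda_j\equiv\lambda'_j$ modulo $k$.
Thus $P_{r+1}$ determines the row.

It follows that the joint eigenprojections of the $D_a$ on $E_\eta V$ are
the $E_{\eta'}$, where $\eta'$ extends $\eta$ by one row. Each is $E_\eta$
times a polynomial in the $D_a$, so it lies in ${\cal A}$. This completes
the induction.

For $r=n-1$ we conclude that ${\cal A}$ contains the projection onto every
basis vector. A nonzero invariant subspace therefore contains some
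$|\xi\rangle$. It then contains every $|\xi^a\rangle$, because
$w(\xi,a)\ne0$ when $a$ is not idle. Any two tableaux are joined by such
steps, so the subspace is $V$. \qed

\stat{Remark}
The proof of irreducibility uses only (\ref{ret}) and the nonvanishing of
$S$. Neither depends on the signs of the numbers
$S(\xi,a)=S(\xi^a,\bar a)$. So the operators of [4] act irreducibly for
every choice of the square roots $A^j_r(\xi)$ and $B^j_r(\xi)$. The
choice (\ref{br}) serves only to ensure the relations.

\sect{References}
\begin{enumerate}\small\setlength{\itemsep}{0pt}
\item[{[1]}] A. M. Gavrilik and A. U. Klimyk, $q$-Deformed orthogonal and
pseudo-orthogonal algebras and their representations, Lett. Math. Phys.
{\bf 21} (1991), 215--220.
\item[{[2]}] M. Noumi, Macdonald's symmetric polynomials as zonal
spherical functions on some quantum homogeneous spaces, Adv. Math.
{\bf 123} (1996), 16--77.
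\item[{[3]}] G. Letzter, Coideal subalgebras and quantum symmetric pairs,
in: New Directions in Hopf Algebras, MSRI Publ. {\bf 43} (2002), 117--165.
\item[{[4]}] N. Z. Iorgov and A. U. Klimyk, The nonstandard deformation
$\Uq$ for $q$ a root of unity, arXiv:math/0007105.
\item[{[5]}] D. Arnaudon and A. Chakrabarti, Periodic and partially
periodic representations of $SU(N)_q$, Comm. Math. Phys. {\bf 139} (1991),
461--478.
\item[{[6]}] A. M. Gavrilik and N. Z. Iorgov, $q$-Deformed algebras
$U_q({\rm so}_n)$ and their representations, arXiv:q-alg/9709036.
\item[{[7]}] J. Disch, Generic Gelfand--Tsetlin modules of quantized and
classical orthogonal algebras, arXiv:2202.13488.
\item[{[8]}] K. Lu, W. Wang and A. Weekes, Shifted affine iquantum groups
of quasi-split ADE types, arXiv:2603.28446.
\item[{[9]}] M. Havl\'{\i}\v cek, A. U. Klimyk and S. Po\v sta, Central
elements of the algebras $U'_q({\rm so}_m)$ and $U_q({\rm iso}_m)$,
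arXiv:math/9911130.
\item[{[10]}] J. Song and W. Zhang, Representations of quantum symmetric
pairs at roots of unity, arXiv:2601.19670.
\item[{[11]}] T. D. Palev, N. I. Stoilova and J. Van der Jeugt,
Finite-dimensional representations of the quantum superalgebra
$U_q[gl(n/m)]$ and related $q$-identities, arXiv:hep-th/9306149.
\item[{[12]}] H.-W. Huang, Center of the universal Askey--Wilson algebra
at roots of unity, arXiv:1509.08719.
\end{enumerate}

\end{document}
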